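# A classification of adapted topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff–Bartl–Beiglböck–Eder [4] showed that the known adapted topologies agree on laws of discrete-time processes, and Pammer [15] derived this from compactness. These results compare the members of a list. We determine all topologies on filtered processes that lie between almost sure and weak convergence, are Hausdorff up to indistinguishable points, and satisfy the continuous mapping theorem for randomized non-anticipative maps. They correspond bijectively to hereditary families of rooted trees, and their traces on laws form the Tamari lattice. Every such topology that is sensitive to each σ-algebra of the filtration induces the adapted weak topology on laws. In continuous time we deduce a dichotomy: on laws of càdlàg processes, no natural topology lies strictly between the weak and the adapted weak topology.

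*keywords:* adapted weak topology; filtered processes; rooted trees; spectral synthesis

## 1. Introduction

Weak convergence of stochastic processes does not record when information becomes available. Aldous [1], Hoover–Keisler [13], Hellwig [10] and others proposed refinements that do. These constructions look unrelated, but they induce one topology on laws of processes, both in discrete time [4, 15] and, suitably interpreted, in continuous time [6]. On processes with general filtrations they differ [5].

It is then natural to ask whether the coincidence is forced, or whether another reasonable construction could give a different answer. The authors of [6, Remark 1.2] express the view that the adapted weak topology is a natural weakest topology accounting for information. The purpose of this paper is to turn that view into a theorem. We impose three elementary axioms and find every topology that satisfies them.

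### 1.1. Filtered processes

Fix $N\ge2$ and $d\ge1$, and let $\mathcal X=(\mathbb R^d)^N$. A *filtered process* $\mathbf X$ consists of a filtered probability space $(\Omega,(\mathcal F_t)_{t=1}^N,\mathcal F,\mathbb P)$ and an adapted process $X$. Its state space $S$ is $\mathbb R^d$ unless stated otherwise. Put $Z_N=S$ and $Z_t=S\times\mathcal P(Z_{t+1})$, with the weak topologies. The *information process* is
$$\mathrm{ip}_N=X_N,\qquad \mathrm{ip}_t=\big(X_t,\mathscr L(\mathrm{ip}_{t+1}\mid\mathcal F_t)\big)\in Z_t .$$

As in [5], we identify $\mathbf X$ with $\mathscr L(\mathrm{ip}_1)$. This gives the space $\mathbf{FP}=\mathcal P(Z_1)$. Its weak topology is the *adapted weak topology* $\tau_{\mathcal{AW}}$, which is metrized by the adapted Wasserstein distance for a bounded metric.

We write $\tau_{\mathcal W}$ for the initial topology of $\mathbf X\mapsto\mathscr L(X)$. A law in $\mathcal P(\mathcal X)$ is regarded as the coordinate process with its own filtration. Such processes are called *plain*. We use two known facts.

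**Theorem 1** ([5, Theorem 1.7], [7, Section 7]).

(a) *A subset of $\mathbf{FP}$ is relatively $\tau_{\mathcal{AW}}$-compact if and only if its set of laws is tight.*

(b) *$\mathbf X^k\to\mathbf X$ in $\tau_{\mathcal{AW}}$ if and only if there are representatives on one filtered probability space with $X^k\to X$ almost surely.*

### 1.2. Natural topologies

A *rule* is a family $\Phi$ of Borel maps $\Phi_t:(\mathbb R^d)^t\times[0,1]^t\to\mathbb R^d$, $t\le N$. Let $U_1,\dots,U_N$ be i.i.d. uniform on $[0,1]$ and independent of $\mathcal F$. We write $\Phi\mathbf X$ for the process $\Phi_t(X_{1:t},U_{1:t})$ with filtration $\mathcal F_t\vee\sigma(U_{1:t})$. This operation is well defined on $\mathbf{FP}$ by Lemma 11.

A topology *distinguishes* two points if they do not have the same neighbourhoods.

**Definition 2.** A topology $\tau$ on $\mathbf{FP}$ is *natural* if the following hold.

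- **(N1)** Almost sure convergence on a fixed filtered probability space implies $\tau$-convergence, and $\mathbf X\mapsto\mathscr L(X)$ is $\tau$-continuous.
- **(N2)** The map $\mathbf X\mapsto\Phi\mathbf X$ is $\tau$-continuous for every continuous rule $\Phi$.
- **(N3)** Points distinguished by $\tau$ have disjoint neighbourhoods.

We say that $\tau$ *sees time $t$* if it distinguishes some pair of filtered processes that differ only in the σ-algebra $\mathcal F_t$.

By Theorem 1(b), axiom (N1) says that $\tau_{\mathcal W}\subseteq\tau\subseteq\tau_{\mathcal{AW}}$. Axiom (N3) holds for every topology given by pseudometrics or by maps into Hausdorff spaces.

### 1.3. Classification in discrete time

A *tree* is a finite rooted tree with at most $N$ levels, the root being at level $1$. We write $T'\subseteq T$ if $T'$ is isomorphic to a subtree of $T$ with the same root. A family $\mathcal T$ of trees is *hereditary* if it is closed under passing to such subtrees and contains the path with $N$ vertices.

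Given $\mathbf X$ and $T$, draw $\zeta_{\rm root}$ from $\mathscr L(\mathrm{ip}_1)$. Given $\zeta_v=(x_v,\nu_v)$, draw the values at the children of $v$ independently from $\nu_v$. The *replica law* $R_T(\mathbf X)$ is the law of $(x_v)_{v\in T}$. In words, at a branching vertex of level $t$ the process splits into copies that are conditionally independent given $\mathcal F_t$. Let $\tau_{\mathcal T}$ be the initial topology of the maps $R_T$, $T\in\mathcal T$.

**Theorem 3** (Classification). *The map $\mathcal T\mapsto\tau_{\mathcal T}$ is an order isomorphism from the hereditary families of trees onto the natural topologies on $\mathbf{FP}$. Each hereditary family is described by finitely many forbidden subtrees. In particular there are only countably many natural topologies, and all of them are pseudometrizable.*

To locate the known topologies, call $h:\{1,\dots,N\}\to\{1,\dots,N\}$ a *horizon* if $h(t)\ge t$ for all $t$. Let $\tau^h$ be the initial topology of $\mathscr L(X)$ and of the laws
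$$\mathscr L\big(X_{1:t},\,\mathscr L(X_{t+1:h(t)}\mid\mathcal F_t)\big),\qquad h(t)>t .$$
The choice $h(t)=t$ gives $\tau_{\mathcal W}$, and $h\equiv N$ gives Hellwig's topology. The choice $h(t)=(t+1)\wedge N$ gives the topology $\tau^\infty_{\rm Markov}$ of [15].

We give paths *rank* $0$. A tree has rank at most $r$ if deleting some path starting at its root leaves only trees of rank at most $r-1$. Thus the rank is the Horton–Strahler number minus one.

**Proposition 4.** *The topology $\tau^h$ corresponds to the family $\mathcal T^h$ consisting of all paths and of all trees with a single branching vertex, at some level $t$, and at most $h(t)$ levels. The Hoover–Keisler topology of rank $r$ (Aldous' topology for $r=1$) corresponds to the trees of rank at most $r$. The topology $\tau_{\mathcal{AW}}$ corresponds to all trees.*

On laws, only finitely many of these topologies remain distinct. Call a horizon *nested* if $t\le s\le h(t)$ implies $h(s)\le h(t)$.

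**Theorem 5.** *The traces on $\mathcal P(\mathcal X)$ of the natural topologies are exactly the traces of $\tau^h$ with $h$ nested. For nested $h$ and $h'$, the trace of $\tau^{h'}$ is contained in that of $\tau^h$ if and only if $h'\le h$.*

Nested horizons are the bracket vectors of [14]. So there are $\frac1{N+1}\binom{2N}{N}$ traces, and they form the Tamari lattice.

Let $B$ be a fair coin with values in $\{0,e\}\subset\mathbb R^d$, where $e\ne0$. For $s\le u$, let $\mathbf C(s,u)$ be the process $B1_{\{t\ge u\}}$ with the filtration that is trivial before time $s$ and equals $\sigma(B)$ from time $s$ on.

**Theorem 6** (Uniqueness of the adapted topology). *For a natural topology $\tau$ the following are equivalent.*

1. *$\tau$ sees every time $t<N$.*
2. *$\tau$ distinguishes $\mathbf C(t,t+1)$ from $\mathbf C(t+1,t+1)$ for every $t<N$.*
3. *$\tau$ and $\tau_{\mathcal{AW}}$ have the same trace on $\mathcal P(\mathcal X)$.*
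4. *Every plain process has the same neighbourhoods in $(\mathbf{FP},\tau)$ as in $(\mathbf{FP},\tau_{\mathcal{AW}})$.*

By [4], optimal stopping problems generate the adapted weak topology on laws. Once randomization is allowed, any single continuous functional for which information matters does the same.

**Corollary 7.** *Let $V:\mathbf{FP}\to\mathbb R$ be $\tau_{\mathcal{AW}}$-continuous. Suppose that for each $t<N$ its value at some process can be changed by changing $\mathcal F_t$ alone. Then laws $\mathbb P^k$ converge to $\mathbb P$ in $\tau_{\mathcal{AW}}$ if and only if they converge weakly and $V(\Phi\mathbb P^k)\to V(\Phi\mathbb P)$ for all continuous rules $\Phi$.*

*Remark 8.* The randomization in (N2) is needed. For $N=3$, consider the initial topology of $\mathscr L(X)$ and of the functionals
$$\mathbb E\big[(\mathbb E[f(X)|\mathcal F_2]-\mathbb E[f(X)|\mathcal F_1])^2\big],\qquad f\in C_b(\mathcal X).$$
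It satisfies (N1), (N3), and (N2) for rules that ignore $U$. It also sees times $1$ and $2$. Nevertheless the law of $(B/k,0,B)$ converges in it to the law of $(0,0,B)$.

### 1.4. A dichotomy in continuous time

Let $\mathbb D=D([0,1];\mathbb R^d)$ carry the $J_1$ topology. Let $\mathbf{FP}^c$ be the space of filtered càdlàg processes under the usual conditions, modulo Hoover–Keisler equivalence. Its topology $\tau_{\mathcal{AW}}$ is given by the complete metric
$$\mathcal{AW}(\mathbf X,\mathbf Y)=\inf\big\{\varepsilon+\mathbb E_\pi[d_{J_1}(X,Y)\wedge1]:\ \pi\text{ is an }\varepsilon\text{-bicausal coupling}\big\}$$
of [6]. Here $\varepsilon$-bicausal means that, for all $t$, $\mathcal F^{\mathbf Y}_t$ and $\mathcal F^{\mathbf X}_1$ are independent given $\mathcal F^{\mathbf X}_{(t+\varepsilon)\wedge1}$, and symmetrically.

By [6, Theorems 1.9 and 1.10], $\tau_{\mathcal{AW}}$ is the topology of convergence in law of all iterated prediction processes, whose paths carry the Meyer–Zheng topology, and Theorem 1(a) remains true.

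We call a topology $\tau$ on $\mathbf{FP}^c$ *natural* if $\tau_{\mathcal W}\subseteq\tau\subseteq\tau_{\mathcal{AW}}$, (N3) holds, and the following operations are $\tau$-continuous.

- **(C1)** $\mathbf X\mapsto\Psi(\mathbf X,\mathbf W)$, with the augmented product filtration. Here $\mathbf W$ is a fixed independent filtered process and $\Psi:\mathbb D^2\to\mathbb D$ is continuous and non-anticipative.
- **(C2)** $\mathbf X\mapsto(X_{\lambda(t)\wedge1},\mathcal F_{\lambda(t)\wedge1})_t$. Here $\lambda$ is continuous and strictly increasing, with $\lambda(0)=0$ and $\lambda(1)\ge1$.

Both operations act continuously on paths. They turn $\varepsilon$-bicausal couplings into $\varepsilon'$-bicausal ones, with $\varepsilon'\to0$ as $\varepsilon\to0$; for (C1), use the same $\mathbf W$ on both sides. Hence they are well defined, and $\tau_{\mathcal W}$ and $\tau_{\mathcal{AW}}$ are natural.

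**Theorem 9.** *Let $\tau$ be a natural topology on $\mathbf{FP}^c$. If $\tau$ does not distinguish $\mathbf C(\frac12,1)$ from $\mathbf C(1,1)$, then $\tau=\tau_{\mathcal W}$. Otherwise every process carrying the usual augmentation of its own filtration has the same neighbourhoods in $\tau$ as in $\tau_{\mathcal{AW}}$. In particular, the trace of $\tau$ on $\mathcal P(\mathbb D)$ is either the weak or the adapted weak topology.*

## 2. Proofs

A natural topology is determined by its relation of indistinguishability. For a finite state space, this relation is the annihilator of an invariant space of continuous functions on $Z_1$. The main work is to show that such a space is spanned by polynomials, and these are indexed by trees.

Several ingredients have precedents. Lemma 10 is a non-Hausdorff form of the compactness argument of [15]. Tree monomials on iterated spaces of measures are used by Grebík–Rocha [9] for graphons, and tree-indexed sampling underlies hierarchical exchangeability [3]. Lemma 12 is a parity construction in the spirit of [8, 16].

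On $\mathbb R^n$, the description of translation- and dilation-invariant spaces by polynomials is known; see [2, Theorem 1] and the references there. We need a version on an infinite-dimensional simplex. Its proof borrows two classical devices: iterated convolutions as in Ehrenpreis' cut-off functions, and the Holmgren–John method of unique continuation. See [12, Chapters 1 and 8] for both.

We write $\mathbf X\sim_\tau\mathbf Y$ if $\tau$ does not distinguish $\mathbf X$ from $\mathbf Y$.

**Lemma 10.** *In discrete or continuous time, let $\tau_{\mathcal W}\subseteq\tau\subseteq\tau_{\mathcal{AW}}$ satisfy (N3). Then $\sim_\tau$ is $\tau_{\mathcal{AW}}$-closed. The $\tau$-neighbourhoods of $\mathbf X$ are exactly the $\tau_{\mathcal{AW}}$-neighbourhoods of its $\sim_\tau$-class. In particular $\sim_\tau$ determines $\tau$.*

*Proof.* Every $\tau$-open set is $\tau_{\mathcal{AW}}$-open and is a union of classes. This gives one inclusion and, together with (N3), closedness.

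Conversely, let $G$ be $\tau_{\mathcal{AW}}$-open and contain the class of $\mathbf X$. By Theorem 1(a), the law map $\mathscr L$ is closed and has compact fibres for $\tau_{\mathcal{AW}}$. So $K=\{\mathbf Y\notin G:\mathscr L(Y)=\mathscr L(X)\}$ is compact, and (N3) gives disjoint $\tau$-open sets $V\ni\mathbf X$ and $V'\supseteq K$. The complement $O$ of the set of laws of processes outside $G\cup V'$ is open and contains $\mathscr L(X)$. Then $V\cap\mathscr L^{-1}(O)$ is a $\tau$-neighbourhood of $\mathbf X$ contained in $G$. ∎

### 2.1. Properties of replica laws

Let $T$ be a tree and $(f_v)_{v\in T}$ bounded Borel functions on $S$. For $v$ at level $t$ define $m_v:Z_t\to\mathbb R$ by
$$m_v(x,\nu)=f_v(x)\prod_{w\text{ child of }v}\int m_w\,d\nu .$$
We call these functions *monomials* and write $\mathrm{Pol}_t$ for their linear span. The variables $M_v=m_v(\mathrm{ip}_t)$ satisfy
$$M_v=f_v(X_t)\prod_{w\text{ child of }v}\mathbb E[M_w|\mathcal F_t],\qquad \mathbb E[M_{\rm root}]=\int\prod_vf_v(x_v)\,dR_T(\mathbf X).\tag{1}$$

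**Lemma 11.** *The maps $R_T$ are $\tau_{\mathcal{AW}}$-continuous and together separate the points of $\mathbf{FP}$. For a rule $\Phi$, the law $R_T(\Phi\mathbf X)$ is the image of $R_T(\mathbf X)\otimes\mathrm{Leb}^T$ under the map that applies $\Phi$ along each branch of $T$. Consequently each $\tau_{\mathcal T}$ is natural.*

*Proof.* Monomials with continuous $f_v$ are bounded and continuous, which gives continuity of $R_T$. They are closed under multiplication, by gluing roots. On a Polish space, a multiplicative point-separating class of bounded continuous functions determines probability measures. So by backward induction they separate points of $Z_t$ and determine laws on $Z_t$.

Formula (1) remains valid when $f_v$ depends on the whole branch leading to $v$. For product functions this follows by pulling known factors out of the conditional expectations, and in general by a monotone class argument. Apply this to the process $(X,U)$, whose replica law is $R_T(\mathbf X)\otimes\mathrm{Leb}^T$ by independence. ∎

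**Lemma 12.** *For every tree $T$ there are $\mathbf X,\mathbf Y$ with $R_T(\mathbf X)\ne R_T(\mathbf Y)$ and $R_{T'}(\mathbf X)=R_{T'}(\mathbf Y)$ whenever $T\not\subseteq T'$.*

*Proof.* Let $T_v$ be the subtree formed by $v$ and its descendants. For $v$ at level $t$ we construct $\mu_v^0,\mu_v^1\in\mathcal P(Z_t)$ such that, for monomials $m$ on $Z_t$, the difference $\mu_v^1(m)-\mu_v^0(m)$ has two properties:

(i) It vanishes unless the tree of $m$ contains $T_v$.

(ii) If all factors of $m$ are $1_{\{e\}}$, it is nonnegative, and it is positive when the tree of $m$ is $T_v$.

For a leaf, take Dirac measures at points with state $0$ and $e$, respectively. Suppose that $v$ has children $1,\dots,k$. Let $\mu^1_v$ be the law of $(e,\frac1k\sum_i\mu_i^{\epsilon_i})$, where $\epsilon$ is uniform among the vectors in $\{0,1\}^k$ with an even number of zeros. Define $\mu_v^0$ in the same way with an odd number of zeros. For $m(x,\nu)=f(x)\prod_{j\le l}\nu(m_j)$, the difference equals
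$$2^{1-k}k^{-l}f(e)\sum_{\phi:\{1,\dots,l\}\to\{1,\dots,k\}}\ \prod_{i=1}^k\Big(\prod_{\phi(j)=i}\mu_i^1(m_j)-\prod_{\phi(j)=i}\mu_i^0(m_j)\Big).$$
In a nonzero term, each $i$ has some $j\in\phi^{-1}(i)$ with $\mu_i^1(m_j)\ne\mu_i^0(m_j)$. This proves (i). In the situation of (ii) all terms are nonnegative, and for the tree $T_v$ the term $\phi=\mathrm{id}$ is positive. The two measures at the root are the required processes. ∎

### 2.2. Congruences

A *congruence* is a $\tau_{\mathcal{AW}}$-closed equivalence relation $\sim$ on $\mathbf{FP}$ that implies equality of laws and is preserved by continuous rules. If $\tau$ is natural, then $\sim_\tau$ is a congruence.

A congruence is preserved by all rules. Indeed, given a rule $\Phi$ and a law $\mathbb P$, choose continuous rules $\Phi^k$ that converge to $\Phi$ almost everywhere for $\mathbb P\otimes\mathrm{Leb}^N$. By Theorem 1(b),
$$\Phi^k\mathbf X\to\Phi\mathbf X\ \text{ in }\tau_{\mathcal{AW}}\quad\text{whenever }\mathscr L(X)=\mathbb P.\tag{2}$$

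From now until the end of Section 2.4, $S\subset\mathbb R^d$ is finite and $Z_t$ is built from $S$. So $Z_t$ is compact, and $\mathcal P(Z_1)$ is the set of $S$-valued elements of $\mathbf{FP}$. For a Markov kernel $\kappa$ we write $\kappa\nu=\int\kappa(z,\cdot)\,\nu(dz)$. Kernels act on functions by integration.

Let $\mathcal K_N=\{\mathrm{id}\}$. For $t<N$, let $\mathcal K_t$ be the smallest convex set of kernels on $Z_t$ that is closed under composition and contains all kernels
$$(x,\nu)\mapsto\mathscr L\big(x,\ \alpha+(1-\alpha(Z_{t+1}))\,\kappa\nu\big).\tag{3}$$
Here $\kappa\in\mathcal K_{t+1}$, and $\alpha$ is a random subprobability measure on $Z_{t+1}$ whose law does not depend on $(x,\nu)$. All kernels in $\mathcal K_t$ are weakly continuous, and $\mathrm{id}\in\mathcal K_t$.

**Lemma 13.** *Let $\kappa\in\mathcal K_1$, $\eta\in\mathcal P(Z_1)$ and $\beta\in[0,1]$. The maps $\mu\mapsto\kappa\mu$ and $\mu\mapsto(1-\beta)\mu+\beta\eta$ on $\mathcal P(Z_1)$ are induced by rules.*

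*Proof.* We use three elementary facts. Each $U_t$ can be split into independent uniform variables. Adding independent noise to the filtration does not change $\mathrm{ip}$. If two processes agree from time $t$ onwards on an event known at time $t$, then so do their variables $\mathrm{ip}_t$.

Any $\eta\in\mathcal P(Z_t)$ can be generated from $U_{t:N}$ alone, measurably in $\eta$. Use $U_t$ to draw $\zeta_t\sim\eta$. Given $\zeta_s=(x_s,\nu_s)$, output $x_s$ and use $U_{s+1}$ to draw $\zeta_{s+1}\sim\nu_s$. Backward induction gives $\mathrm{ip}_s=\zeta_s$. A coin toss at time $1$ now produces the mixtures.

We show by backward induction that each $\kappa\in\mathcal K_t$ has a rule $\Phi$, involving only the times $t,\dots,N$, such that
$$\mathscr L(\mathrm{ip}_t(\Phi\mathbf X)\mid\mathcal F_t)=\kappa(\mathrm{ip}_t(\mathbf X),\cdot)\quad\text{for all $S$-valued }\mathbf X.$$
This property passes to compositions, by applying the rules one after the other with independent noise. It passes to convex combinations, by choosing the rule at random at time $t$.

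For the kernel (3), output $X_t$ at time $t$ and use $U_t$ to draw $\alpha$. At time $t+1$ toss a coin with success probability $\alpha(Z_{t+1})$. On success, generate the remaining process from $\alpha/\alpha(Z_{t+1})$. Otherwise apply the rule belonging to $\kappa\in\mathcal K_{t+1}$. Given $\mathcal F_t\vee\sigma(U_{1:t})$, the new $\mathrm{ip}_{t+1}$ has law $\alpha+(1-\alpha(Z_{t+1}))\kappa\nu$, where $\mathrm{ip}_t(\mathbf X)=(X_t,\nu)$. ∎

**Lemma 14.** *For a congruence $\sim$ let*
$$A_S=\{F\in C(Z_1):\ \mu(F)=\mu'(F)\text{ whenever }\mu,\mu'\in\mathcal P(Z_1)\text{ and }\mu\sim\mu'\}.$$
*This is a closed subspace invariant under $\mathcal K_1$. If $\mu(F)=\mu'(F)$ for all $F\in A_S$, then $\mu\sim\mu'$.*

*Proof.* Invariance follows from Lemma 13. The same lemma and transitivity show that $\sim$ is a convex subset of $\mathcal P(Z_1)^2$. Hence $L=\{c(\eta-\eta'):c\ge0,\ \eta\sim\eta'\}$ is a linear space.

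We claim that $\mu-\mu'\in L$ implies $\mu\sim\mu'$. Let $\mu-\mu'=c(\eta-\eta')$ with $\eta\sim\eta'$. For $0<\varepsilon<1$ put
$$\mu_s=(1-\varepsilon)\big((1-s)\mu+s\mu'\big)+\varepsilon\eta,\qquad 0\le s\le1 .$$
Let $\delta>0$ be so small that $\beta:=(1-\varepsilon)\delta c\le\varepsilon$. Then $\mu_s=\beta\eta+(1-\beta)\gamma$ and $\mu_{s+\delta}=\beta\eta'+(1-\beta)\gamma$ for a probability $\gamma$, so $\mu_s\sim\mu_{s+\delta}$. Thus $\mu_0\sim\mu_1$, and letting $\varepsilon\to0$ proves the claim.

A signed measure of mass zero and norm at most $2$ is a difference of two probabilities. So the ball of radius $2$ in $L$ equals $\{\mu-\mu':\mu\sim\mu'\}$, which is weak* compact. By the Krein–Šmulian theorem $L$ is weak* closed, and therefore it is the annihilator of $A_S$. ∎

### 2.3. Spectral synthesis

Let $Z$ be a compact metric space. We call a weakly continuous Markov kernel $\kappa$ on $Z$ *nuclear* if
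$$\kappa\nu=\sum_{j\ge1}c_j(\nu)e_j,$$
where the $e_j$ are signed measures with $\sum_j\|e_j\|<\infty$, and the $c_j$ are continuous affine functions on $\mathcal P(Z)$ with $|c_j|\le j^{-4}$. For such a kernel and $y\in H:=\ell^2$ we write
$$Jy=\sum_jy_je_j,\qquad m=\sum_j|e_j|,\qquad \ell_0(y)=(Jy)(Z),\qquad [y]=\sum_jj^2|y_j| .$$
Then $|Jy|\le\|y\|m$. The vector $c(\nu)=(c_j(\nu))_j$ satisfies $\ell_0(c(\nu))=1$ and $\|c(\nu)\|\le[c(\nu)]\le2$.

Let $\xi\in H$ have independent coordinates, with $\xi_j$ uniform on $[-j^{-2},j^{-2}]$. Note that $\|\xi\|\le2$.

**Lemma 15.** *For every $t$, the set $\mathcal K_t$ contains nuclear kernels $\kappa$ with arbitrarily small displacement $\sup_z\int d(z,z')\,\kappa(z,dz')$.*

*Proof.* We first show that if $\kappa$ is weakly continuous and *dominated*, meaning $\kappa(z,\cdot)\le\lambda$ for one finite measure $\lambda$, then $\kappa^{13}$ is nuclear.

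The action of $\kappa$ on $\lambda$-densities is a Hilbert–Schmidt operator $K$ on $L^2(\lambda)$. Its singular values are $O(j^{-1/2})$, so by Ky Fan's inequality those of $K^{12}$ are $s_j=O(j^{-6})$. Let $\psi_\nu\in[0,1]$ be the density of $\kappa\nu$. The singular value decomposition gives
$$\kappa^{13}\nu=\sum_js_j\langle\psi_\nu,u_j\rangle\,v_j\lambda$$
with unit vectors $u_j,v_j$. Take $c_j(\nu)=j^{-4}\lambda(Z)^{-1/2}\langle\psi_\nu,u_j\rangle$; then $\|e_j\|=O(j^{-2})$. Approximating $u_j$ in $L^1(\lambda)$ by continuous functions shows that $c_j$ is continuous.

We metrize $Z_t$ recursively by the sum of the metric on $S$ and the distance $\mathcal W_1$. Displacement is subadditive under composition, so it suffices to find dominated kernels with small displacement. For $t=N$ take the identity.

Let $\kappa\in\mathcal K_{t+1}$ be nuclear with small displacement. Fix $\nu_0\in\mathcal P(Z_{t+1})$, and put $b=c(\nu_0)$ and $\Pi y=y-\ell_0(y)b$. In (3) use
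$$\alpha=\varepsilon m+\rho J\Pi\xi,$$
where $\varepsilon>0$ is small and $0<2\rho\|\Pi\|\le\varepsilon$. This is a nonnegative measure of constant mass $1-\theta:=\varepsilon m(Z_{t+1})$. So the kernel (3) has small displacement. Moreover,
$$\alpha+\theta\kappa\nu=\varepsilon m+\theta Jb+J\Pi\big(\rho\xi+\theta c(\nu)\big).$$
For every $\nu$, the law of $\rho\xi+\theta c(\nu)$ is at most $\prod_j(1+\rho^{-1}j^{-2})<\infty$ times the product of the uniform laws on the centred intervals of radius $\rho j^{-2}+j^{-4}$. As $S$ is finite, the kernel (3) is dominated. ∎

Let $\bar\xi_n$ be the mean of $n$ independent copies of $\xi$, and write $\Delta_vG=G(\cdot+v)-G$.

**Lemma 16.** *Let $G:H\to[-1,1]$ be Borel, let $\rho>0$, and put $G_n(v)=\mathbb E\,G(\rho\bar\xi_n+v)$. For $k\le n$,*
$$|\Delta_{v_1}\cdots\Delta_{v_k}G_n|\le(n/\rho)^k[v_1]\cdots[v_k].$$
*On each finite-dimensional subspace of $\{v:[v]<\infty\}$, the function $G_n$ is $C^{n-1}$ with Lipschitz derivatives.*

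*Proof.* Shifting one coordinate at a time gives $\|\mathscr L(\xi+v)-\mathscr L(\xi)\|\le[v]$. The law of $\rho\bar\xi_n$ is the $n$-fold convolution of $\mathscr L(\rho\xi/n)$. Applying each difference to a separate factor gives the bound. It follows that all distributional derivatives of order at most $n$ are bounded. ∎

Let $M$ be a compact metric space. Call $F\in C(M\times\mathcal P(Z))$ *polynomial* if there is $k$ such that every $F(w,\cdot)$ is a polynomial of degree at most $k$ on $\mathcal P(Z')$, for every finite $Z'\subseteq Z$. The next proposition is the analytic core of the paper.

**Proposition 17.** *Let $\kappa$ be nuclear and $F\in C(M\times\mathcal P(Z))$. Let $A$ be a closed subspace containing*
$$F_a(w,\nu)=F\big(w,\ a+(1-a(Z))\kappa\nu\big)$$
*for every subprobability measure $a$. Then $F_0$ is a uniform limit of polynomial elements of $A$.*

*Proof.* Let $\sigma$ be a signed measure on $M\times\mathcal P(Z)$ that annihilates the polynomial elements of $A$. By the Hahn–Banach theorem it suffices to show $\int F_0\,d\sigma=0$. Assume $\|F\|,\|\sigma\|\le1$. The plan is to show that $\int F_a\,d\sigma$ vanishes for suitable $a$ of mass close to one, and then to propagate this to small mass.

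*Step 1: Coordinates.* Fix $\varepsilon>0$ with $\theta:=1-2\varepsilon m(Z)>0$, and put $a(y)=2\varepsilon m+Jy$. Let $\Gamma\subseteq H$ be the closed convex cone generated by the vectors $c(\nu)$. Then $J\Gamma$ consists of nonnegative measures. Hence, for $y$ in
$$D=\{y:\operatorname{dist}(y,\Gamma)\le2\varepsilon,\ \ell_0(y)\le\theta\},$$
the measure $a(y)$ is a subprobability of mass $1-\theta+\ell_0(y)$.

Put $G^w(y)=F(w,a(y))$ if $a(y)$ is a probability, and $G^w(y)=0$ otherwise. For all $y\in H$ define
$$f_y(w,\nu)=G^w\big(y+(\theta-\ell_0(y))c(\nu)\big),\qquad g(y)=\int f_y\,d\sigma .$$
These functions are Borel and bounded by one. For $y\in D$ we have $f_y=F_{a(y)}\in A$, and $y\mapsto f_y$ is norm continuous on $D$. For all $y\in H$ and $s\in\mathbb R$,
$$f_{y+sc(\nu)}(w,\nu)=f_y(w,\nu).\tag{4}$$
We shall prove $g(0)=0$. Since $g(0)=\int F_{2\varepsilon m}\,d\sigma$, letting $\varepsilon\to0$ then finishes the proof.

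*Step 2: A local estimate.* Let $\ell$ be a linear functional on $H$ with
$$\|\ell\|\le\Lambda:=\|\ell_0\|+2/\varepsilon,\qquad \ell(c(\nu))\ge1\ \text{ for all }\nu.\tag{5}$$
Fix $\nu_0$ and put
$$b=\frac{c(\nu_0)}{\ell(c(\nu_0))},\qquad \Pi y=y-\ell(y)b,\qquad v(\nu)=b-\frac{c(\nu)}{\ell(c(\nu))}.$$
Then $\Pi v(\nu)=v(\nu)$ and $[v(\nu)]\le4$. For $y\in H$ and $r>0$ define
$$Y_n(s)=y+sb+12r\,\Pi\bar\xi_n,\qquad p_n(s)=\mathbb E f_{Y_n(s)},\qquad q_n(s)=\int p_n(s)\,d\sigma=\mathbb E\,g(Y_n(s)).$$
With $C=4+24(1+2\Lambda)$ we have
$$\ell(Y_n(s)-y)=s,\qquad \|Y_n(s)-y\|\le Cr\qquad\text{for }|s|\le2r.\tag{6}$$

By (4),
$$p_n(s)(w,\nu)=\mathbb E f_{y+\Pi(12r\bar\xi_n+sv(\nu))}(w,\nu).$$
By Lemma 16, the $k$-th derivative of this function of $s$ is bounded by $(n/3r)^k$ for $k\le n$, where the $n$-th derivative is understood weakly. The same bounds hold for $q_n$. If $q_n$ and its first $n-1$ derivatives vanish at some $s_0\in[0,r]$, then Taylor's formula gives
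$$|q_n(0)|\le\frac{(n/3)^n}{n!}\le\Big(\frac{\exp(1)}{3}\Big)^n.\tag{7}$$
The right-hand side tends to zero. Also $Y_n(0)\to y$ in probability, because $\mathbb E\|\bar\xi_n\|^2\le4/n$.

*Step 3: Vanishing near mass one.* Let $r_0=\varepsilon/C$. We claim that $g(y)=0$ whenever $\operatorname{dist}(y,\Gamma)\le\varepsilon$ and $s_0:=\theta-\ell_0(y)\in[0,r_0]$.

Apply Step 2 with $\ell=\ell_0$ and $r=r_0$. For $-r\le s\le s_0$, (6) gives $Y_n(s)\in D$, and hence $p_n(s)\in A$. For $k<n$, the left difference quotients of order $k$ converge to $p_n^{(k)}(s_0)$ uniformly in $(w,\nu)$, by the bound on the next derivative. So $p_n^{(k)}(s_0)\in A$. Furthermore,
$$p_n(s)(w,\nu)=\mathbb E\,G^w\Big(y+s_0b+\Pi\big(12r\bar\xi_n+(s-s_0)v(\nu)\big)\Big).$$
Thus $p_n^{(k)}(s_0)(w,\nu)$ is the $k$-th derivative at $0$, in direction $v(\nu)$, of a function that does not depend on $\nu$. Since $\ell=\ell_0$, the map $v$ is affine. By Lemma 16, $p_n^{(k)}(s_0)$ is polynomial. Hence $\sigma$ annihilates it, that is, $q_n^{(k)}(s_0)=0$. By (7) and continuity of $g$ on $D$, we get $g(y)=\lim_nq_n(0)=0$.

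*Step 4: Propagation.* Put
$$\varphi(y)=\ell_0(y)-\varepsilon^{-2}\operatorname{dist}(y,\Gamma)^2,\qquad W=\{y:\varphi(y)\ge0,\ \ell_0(y)\le\theta,\ g(y)\ne0\}.$$
Choose $r>0$ with $Cr\|\ell_0\|\le r_0$ and $\varepsilon^{-2}C^2r\le\frac12$.

Let $y\in W$. Then $\operatorname{dist}(y,\Gamma)\le\varepsilon$, so $\ell_0(y)<\theta-r_0$ by Step 3. In particular $y$ is interior to $D$. Let $y^*$ be the nearest point to $y$ in $\Gamma$, and put
$$\ell=\ell_0-2\varepsilon^{-2}\langle y-y^*,\cdot\,\rangle .$$
Since $\langle y-y^*,\cdot\,\rangle\le0$ on $\Gamma$, this functional satisfies (5).

There is $y'$ with
$$\|y'-y\|\le Cr,\qquad \ell(y'-y)\ge r,\qquad g(y')\ne0.$$
Otherwise (6) would give $q_n=0$ on $[r,2r]$ for all $n$, and (7) would give $g(y)=0$. For this point $\ell_0(y')\le\theta$. Using $\operatorname{dist}(y',\Gamma)\le\|y'-y^*\|$, we also have
$$\varphi(y')\ge\varphi(y)+\ell(y'-y)-\varepsilon^{-2}\|y'-y\|^2\ge\varphi(y)+r/2 .$$
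So $y'\in W$, and the step can be repeated with the same $r$. As $\varphi\le\theta$ on $W$, the set $W$ must be empty. In particular $g(0)=0$. ∎

We now pass through the levels of $Z_1$.

**Proposition 18.** *Let $M$ be a compact metric space, and let $A\subseteq C(M\times Z_t)$ be a closed subspace invariant under the action of $\mathcal K_t$ on the second variable. Then the intersection of $A$ with the algebraic tensor product $C(M)\otimes\mathrm{Pol}_t$ is dense in $A$.*

*Proof.* For $t=N$ there is nothing to prove. Assume the statement for $t+1$ and put $M'=M\times S$. By (3) with deterministic $\alpha$, Proposition 17 applies to every $F\in A$ and every nuclear $\kappa\in\mathcal K_{t+1}$. By Lemma 15, the functions $F(w,\kappa\nu)$ approximate $F$ uniformly. So it suffices to approximate a polynomial $F\in A$, say of degree at most $k$, where $k\ge1$.

Define
$$\hat F(w;\nu_1,\dots,\nu_k)=\frac1{k!}\sum_{\emptyset\ne I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}|I|^k\,F\Big(w,\frac1{|I|}\sum_{i\in I}\nu_i\Big)\tag{8}$$
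and $f(w,z_{1:k})=\hat F(w;\delta_{z_1},\dots,\delta_{z_k})$. The function $f$ is continuous, and
$$\hat F(w;\nu_1,\dots,\nu_k)=\int f\,d(\nu_1\otimes\dots\otimes\nu_k),\qquad F(w,\nu)=\int f\,d\nu^{\otimes k}.$$
For finitely supported measures this is the polarization identity, and it extends by continuity.

Let $A'$ be the space of all $f'\in C(M'\times Z_{t+1}^k)$ such that
$$(w,\nu)\mapsto\int f'\,d(\kappa_1\nu\otimes\dots\otimes\kappa_k\nu)\quad\text{belongs to $A$ for all }\kappa_1,\dots,\kappa_k\in\mathcal K_{t+1}.$$
This space is closed, and it is invariant under $\mathcal K_{t+1}$ in each variable $z_i$ separately. It contains $f$, by (8) and convexity of $\mathcal K_{t+1}$.

Apply the induction hypothesis in the variable $z_1$. It approximates $f$ by an element of $A'$ whose $z_1$-sections lie in a finite-dimensional space $V_1\subseteq\mathrm{Pol}_{t+1}$. The elements of $A'$ with $z_1$-sections in $V_1$ form a closed space that is invariant in the other variables. So we can continue within this space with $z_2$, and then with $z_3,\dots,z_k$.

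We arrive at $f'\in A'\cap(C(M')\otimes V_1\otimes\dots\otimes V_k)$, as close to $f$ as desired. The function $\int f'\,d\nu^{\otimes k}$ belongs to $A\cap(C(M)\otimes\mathrm{Pol}_t)$ and approximates $F$. ∎

### 2.4. Identification of congruences

**Proposition 19.** *Let $\sim$ be a congruence, and let $\mathcal T$ be the family of trees $T$ for which $R_T$ is constant on $\sim$-classes. Then $\mathcal T$ is hereditary, and $\mathbf X\sim\mathbf Y$ if and only if $R_T(\mathbf X)=R_T(\mathbf Y)$ for all $T\in\mathcal T$.*

*Proof.* Subtrees correspond to marginals, and the path with $N$ vertices corresponds to $\mathscr L(X)$. So $\mathcal T$ is hereditary.

Let $F\in A_S\cap\mathrm{Pol}_1$ and fix $o\in S$. Expanding in indicator functions gives a finite sum
$$\mu(F)=\gamma_0+\sum_{(T,s)}\gamma_{T,s}\,R_T(\mu)(\{s\}),\qquad\mu\in\mathcal P(Z_1),\tag{9}$$
over pairwise non-isomorphic labelled trees $(T,s)$ with $s\in S^T$. We may assume that no leaf has the label $o$. Indeed, write $1_{\{o\}}=1-\sum_{x\ne o}1_{\{x\}}$ at such a leaf, delete leaves carrying the function $1$, and repeat.

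We claim that $\gamma_{T,s}\ne0$ implies $T\in\mathcal T$. Take Borel functions $f_v:\mathbb R^d\to[0,1]$ and numbers $p_v\ge0$ with $\sum_{v\in T}p_v\le1$. Define an $S$-valued rule $\Phi^p$ by moving a token down $T$, using the noise as follows.

- At time $1$ the token is placed at the root $v$ with probability $p_vf_v(X_1)$.
- At a later time $t$ it moves to each child $v$ of its position with probability $p_vf_v(X_t)$.
- With the remaining probability it is removed for good.

The output is $s_v$ when the token is at $v$, and $o$ after its removal.

Let $(T',s')$ occur in (9). None of its leaves is labelled $o$, so the labelling $s'$ can arise only if the token survives at every vertex of $T'$. By Lemma 11,
$$R_{T'}(\Phi^p\mathbf X)(\{s'\})=\sum_\pi\Big(\prod_{v\in T'}p_{\pi(v)}\Big)\int\prod_{v\in T'}f_{\pi(v)}(x_v)\,dR_{T'}(\mathbf X).$$
The sum runs over the maps $\pi:T'\to T$ that preserve root, parents and labels.

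Thus $(\Phi^p\mathbf X)(F)$ is a polynomial in $p$. The monomial $\prod_{v\in T}p_v$ arises only from bijective $\pi$, and these are isomorphisms of labelled trees. Since $R_T$ is invariant under automorphisms of $T$, the coefficient of this monomial is
$$\gamma_{T,s}\,|\mathrm{Aut}(T,s)|\int\prod_vf_v(x_v)\,dR_T(\mathbf X).$$
If $\mathbf X\sim\mathbf Y$, then $\Phi^p\mathbf X\sim\Phi^p\mathbf Y$ for all $p$, so their coefficients agree. As the $f_v$ are arbitrary, $R_T(\mathbf X)=R_T(\mathbf Y)$. This proves the claim.

Now suppose that $R_T(\mathbf X)=R_T(\mathbf Y)$ for all $T\in\mathcal T$. Let $Q:\mathbb R^d\to S$ be Borel, and apply it at every time. By the claim, $Q\mathbf X$ and $Q\mathbf Y$ agree on $A_S\cap\mathrm{Pol}_1$. By Proposition 18 they agree on $A_S$, and Lemma 14 gives $Q\mathbf X\sim Q\mathbf Y$. Finally, take finite-valued maps $Q$ converging pointwise to the identity. Since $\sim$ is closed, $\mathbf X\sim\mathbf Y$. ∎

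### 2.5. Proofs of the results of Section 1

*Proof of Theorem 3.* Each $\tau_{\mathcal T}$ is natural by Lemma 11. Each natural topology has this form by Proposition 19 and Lemma 10. Clearly $\mathcal T'\subseteq\mathcal T$ implies $\tau_{\mathcal T'}\subseteq\tau_{\mathcal T}$. If instead $T\in\mathcal T'\setminus\mathcal T$, then no tree of $\mathcal T$ contains $T$. So $\tau_{\mathcal T'}$ distinguishes the pair from Lemma 12, while $\tau_{\mathcal T}$ does not.

A tree with at most $n+1$ levels is a finite multiset of trees with at most $n$ levels. By Higman's lemma [11] and induction, trees are well-quasi-ordered by $\subseteq$. Hence the complement of a hereditary family has finitely many minimal elements. ∎

*Proof of Proposition 4.* The topologies in question satisfy (N1) and (N3). By Lemma 10 we need only compare the pairs they distinguish. For $\tau_{\mathcal{AW}}$ this is Lemma 11. For $\tau^h$, formula (1) shows that the trees in $\mathcal T^h$ give precisely the mixed moments of the defining laws.

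The law of the prediction processes up to rank $r$ determines, and is determined by, the expectations of the elements of $\mathcal G_r$. Here $\mathcal G_0$ consists of the products $\prod_tf_t(X_t)$. An element of $\mathcal G_r$ is such a product times finitely many factors $\mathbb E[g|\mathcal F_t]$ with $g\in\mathcal G_{r-1}$. By induction, pulling out known factors, the elements of $\mathcal G_r$ are exactly the variables
$$\prod_t\Big(f_t(X_t)\prod_i\mathbb E\big[m_{t,i}(\mathrm{ip}_{t+1})\,\big|\,\mathcal F_t\big]\Big),$$
where the monomials $m_{t,i}$ have trees of rank at most $r-1$. By (1), their expectations are the integrals of product functions against $R_T$ for trees $T$ of rank at most $r$. ∎

*Proof of Theorem 5.* For $t<u$, let $V(t,u)$ be the tree consisting of a path to level $t$ followed by two branches that end at level $u$. Given $\mathcal T$, let $h_{\mathcal T}(t)$ be the largest $u$ with $V(t,u)\in\mathcal T$, or $t$ if there is none. Call $\mathbf Y$ *$h$-plain* if
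$$\mathscr L(Y_{1:h(t)}\mid\mathcal F_t)=\mathscr L(Y_{1:h(t)}\mid Y_{1:t})\quad\text{for all }t.$$
We claim that, for plain $\mathbf X$,
$$\mathbf Y\sim_{\tau_{\mathcal T}}\mathbf X\iff\mathscr L(Y)=\mathscr L(X)\text{ and $\mathbf Y$ is $h_{\mathcal T}$-plain}.\tag{10}$$

Assume the left side, and let $u=h_{\mathcal T}(t)>t$. Equality of the laws and of $R_{V(t,u)}$ gives
$$\mathbb E\big[\mathbb E[f(Y_{1:u})|\mathcal F_t]^2\big]=\mathbb E\big[\mathbb E[f(Y_{1:u})|Y_{1:t}]^2\big]$$
for bounded Borel $f$. As $\sigma(Y_{1:t})\subseteq\mathcal F_t$, the two conditional expectations agree.

Now assume the right side, and let $T\in\mathcal T$. For $v$ at level $t$, let $u(v)$ be the last level reached by $T_v$. We show that $M_v=\mathbb E[g_v(Y_{1:u(v)})|\mathcal F_t]$ for a function $g_v$ that depends on $\mathbf Y$ only through $\mathscr L(Y)$. At a leaf take $g_v=f_v$. Otherwise order the children $v_1,\dots,v_k$ so that $u(v_1)=u(v)$. For $i\ge2$ we have $V(t,u(v_i))\subseteq T$, and hence $u(v_i)\le h_{\mathcal T}(t)$. So we may take
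$$g_v=f_v(Y_t)\,g_{v_1}\prod_{i\ge2}\mathbb E[g_{v_i}\mid Y_{1:t}].$$
The same formula applies to $\mathbf X$. Thus $R_T(\mathbf Y)=R_T(\mathbf X)$, and (10) is proved.

If $t<s\le h(t)<h(s)$, the tower property shows that raising $h(t)$ to $h(s)$ does not change the set of $h$-plain processes. Repeating this step turns $h_{\mathcal T}$ into a nested horizon $\bar h$. Note also that $h_{\mathcal T^h}=h$ for every horizon $h$. By (10) and Lemma 10, plain processes have the same neighbourhoods in $\tau_{\mathcal T}$ as in $\tau^{\bar h}$.

If $h'\le h$, then $\tau^{h'}\subseteq\tau^h$. Suppose instead that $h$ is nested and that $u:=h(t)+1\le h'(t)$ for some $t$. Then $\mathbf C(t,u)$ is $h$-plain but not $h'$-plain. The plain processes
$$X^k_s=\tfrac1kB\,1_{\{t\le s<u\}}+B\,1_{\{s\ge u\}}$$
converge to $\mathbf C(t,u)$ in $\tau_{\mathcal{AW}}$. By (10), they converge to $\mathbf C(u,u)$ in $\tau^h$ but not in $\tau^{h'}$. ∎

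*Proof of Theorem 6.* Write $\tau=\tau_{\mathcal T}$. We show that all four statements are equivalent to
$$V(t,t+1)\in\mathcal T\quad\text{for all }t<N.\tag{11}$$

If $V(t,t+1)\notin\mathcal T$, then no tree in $\mathcal T$ branches at level $t$. The tower property then removes $\mathcal F_t$ from formula (1), so $\tau$ does not see time $t$. If $V(t,t+1)\in\mathcal T$, its replica law separates $\mathbf C(t,t+1)$ from $\mathbf C(t+1,t+1)$, and these differ only in $\mathcal F_t$. So statements 1 and 2 are equivalent to (11), separately for each $t$.

The raising procedure in the previous proof never changes a value $h(t)=t$. A nested horizon with $h(t)>t$ for all $t<N$ is identically $N$. Hence (11) is equivalent to $\bar h\equiv N$, which is the horizon of $\tau_{\mathcal{AW}}$. By the previous proof, this implies statement 4, which implies statement 3. By Theorem 5, statement 3 implies $\bar h\equiv N$. ∎

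*Proof of Corollary 7.* Let $\tau$ be the initial topology of $\mathscr L(X)$ and of the maps $\mathbf X\mapsto V(\Phi\mathbf X)$ with $\Phi$ continuous. It satisfies (N1) and (N3). If $\mathbf X\sim_\tau\mathbf Y$, then (2) gives $V(\Phi\mathbf X)=V(\Phi\mathbf Y)$ for all rules. A composition of rules is again a rule, by splitting the noise. Thus $\sim_\tau$ is a congruence, and $\tau$ is natural by Proposition 19 and Lemmas 10 and 11. It sees every time $t<N$, so Theorem 6 applies. ∎

*Proof of Theorem 9.* Write $\sim$ for $\sim_\tau$. For a grid $\pi=(0=t_1<\dots<t_N=1)$, let $D_\pi\mathbf X=(X_{t_i},\mathcal F_{t_i})_{i\le N}$. Let $I_\pi:\mathbf{FP}\to\mathbf{FP}^c$ extend paths and filtrations so that they are constant on each $[t_i,t_{i+1})$. By Theorem 1(b), $I_\pi$ is well defined and continuous.

*Step 1: Rules on a grid.* Let $\Phi$ be a continuous rule. Consider the operation that sends $\mathbf X$ to the step process with value $\Phi_i(X_{t_1},\dots,X_{t_i},U_{1:i})$ from time $t_i$ on, with filtration $\mathcal F_t\vee\sigma(U_i:t_i\le t)$. We claim that it preserves $\sim$.

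Let $\mathbf W$ be a step process that displays $U_i$ from time $t_i$ on, and extend $\Phi$ continuously to real noise values. For $1<i<N$, replace evaluation at $t_i$ by the average over $[t_i,t_i+\delta]$, and delay the $i$-th step of the output to $t_i+\delta$. These averages and the evaluations at $0$ and $1$ are $J_1$-continuous, so the modified operation is of type (C1). As $\delta\to0$ its output converges almost surely in $J_1$, on a fixed filtered space. The claim follows because $\sim$ is closed.

Therefore the relation $I_\pi\mathbf X'\sim I_\pi\mathbf Y'$ is a congruence on $\mathbf{FP}$. Let $\mathcal T_\pi$ be its family of trees from Proposition 19.

*Step 2: If $\mathbf X\sim\mathbf Y$, then $I_\pi D_\pi\mathbf X\sim I_\pi D_\pi\mathbf Y$.* By Step 1 with the identity rule, we may assume that the paths are constant on each $[t_i,t_{i+1})$. Choose homeomorphisms $\lambda_n$ of $[0,1]$ that fix $\pi$ and satisfy $\lambda_n(t)\downarrow t_i$ for $t\in[t_i,t_{i+1})$. They leave the paths unchanged, and $\mathcal F_{\lambda_n(t)}\downarrow\mathcal F_{t_i}$ by right-continuity.

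If $\zeta_n\to\zeta$ in probability and σ-algebras $\mathcal H_n$ decrease to $\mathcal H$, then $\mathscr L(\zeta_n|\mathcal H_n)\to\mathscr L(\zeta|\mathcal H)$ in probability, by backward martingale convergence. By induction on the rank, the iterated prediction processes converge in probability at every time. Hence they converge in probability for the Meyer–Zheng topology. So the time-changed processes converge in $\tau_{\mathcal{AW}}$ to $I_\pi D_\pi\mathbf X$ and $I_\pi D_\pi\mathbf Y$. Now use (C2) and closedness of $\sim$.

*Step 3: The case $\mathbf C(\frac12,1)\sim\mathbf C(1,1)$.* A time change with $\lambda(s)=\frac12$ and $\lambda(u)=1$ gives $\mathbf C(s,u)\sim\mathbf C(u,u)$ for $0<s<u\le1$. Closedness extends this to $s=0$. So no $\mathcal T_\pi$ contains a tree $V(i,i+1)$, and every $\mathcal T_\pi$ consists of paths. Consequently $\mathscr L(X)=\mathscr L(Y)$ implies $I_\pi D_\pi\mathbf X\sim I_\pi D_\pi\mathbf Y$ for all $\pi$.

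The identity coupling of $\mathbf X$ and $I_\pi D_\pi\mathbf X$ is $\varepsilon$-bicausal, where $\varepsilon$ is the mesh of $\pi$. As the mesh tends to zero, the sampled paths converge in $J_1$, so $I_\pi D_\pi\mathbf X\to\mathbf X$, and likewise for $\mathbf Y$. Hence $\mathbf X\sim\mathbf Y$, and $\tau=\tau_{\mathcal W}$ by Lemma 10.

*Step 4: The case $\mathbf C(\frac12,1)\not\sim\mathbf C(1,1)$.* Let $\pi=(0,\frac12,1)$. These two processes are the images under $I_\pi$ of processes that differ only in $\mathcal F_2$. As in the proof of Theorem 6, $V(2,3)\in\mathcal T_\pi$.

Let $\mathbf X\sim\mathbf Y$, $f\in C_b(\mathbb D)$ and $0<t<1$. Apply (C1) with the map $x\mapsto f(x)\,e\,1_{\{1\}}$, then a homeomorphic time change with $\lambda(\frac12)=t$, and then Step 2. Equality of the replica laws for $V(2,3)$ yields
$$\mathbb E\big[\mathbb E[f(X)|\mathcal F^{\mathbf X}_t]^2\big]=\mathbb E\big[\mathbb E[f(Y)|\mathcal F^{\mathbf Y}_t]^2\big].$$

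Suppose that $\mathbf X$ carries its own augmented filtration, and let $(\mathcal H_t)$ be the augmented filtration generated by $Y$. Since the laws agree, the left side equals $\mathbb E[\mathbb E[f(Y)|\mathcal H_t]^2]$. Hence $\mathscr L(Y|\mathcal F^{\mathbf Y}_t)=\mathscr L(Y|\mathcal H_t)$ for $0<t<1$. This extends to $t=0$ by right-continuity and is trivial for $t=1$.

By induction, all iterated prediction processes of $Y$ are functions of $Y$ and are the same for both filtrations. Thus $\mathbf Y=\mathbf X$ in $\mathbf{FP}^c$. The class of $\mathbf X$ is therefore a single point, and Lemma 10 completes the proof. ∎
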